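# Finite Duality up to Primitive Positive Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite relational structures can be primitively positively constructed from a finite structure with finite duality. We describe them by minor conditions (fully symmetric operations and an *escalator chain*), by forbidden structures (one structure with eight elements and one for each finite simple group), by a homomorphism duality, and by a Datalog fragment. The proof rests on a dichotomy for all finite-domain constraint satisfaction problems: either the problem has a gadget reduction to a first-order definable CSP, or every problem to which it has a gadget reduction is hard for logarithmic space. Both classifications are decidable. As an application we refute a conjecture of Meyer and Starke.

## 1 Introduction

The simplest constraint satisfaction problems (CSPs) are the first-order definable ones. Their templates are the structures with *finite duality* [Ats, Ros]. Larose, Loten, and Tardif characterized these structures algebraically [LLT]. Larose and Tesson showed that all other finite-domain CSPs are L-hard [LT]; see [DW] for a recent extension to infinite domains.

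However, finite duality is not preserved by *primitive positive (pp-)constructions*, the algebraic counterpart of gadget reductions. Adding the equality relation to a template can already destroy it. Bodirsky and Starke therefore asked which structures are pp-constructable from a finite structure with finite duality [BS].

Earlier work answers this for particular structures with finite duality. Bodirsky and Starke described the structures pp-constructable from the transitive tournament $\mathbb T_2$ [BS]. Meyer and Starke characterized the same class by forbidden structures [MS24]. They then described the structures pp-constructable from each $\mathbb T_n$, using elevator chains and almost symmetric linear Datalog, and named the general problem as the goal of this line of work [MS26].

In this article we solve the general problem. A finite structure is pp-constructable from a finite structure with finite duality if and only if it has totally symmetric polymorphisms of all arities and an elevator chain. Apart from group actions there is a single obstacle, which we call the *switch* over $\mathbb T_3$. We also solve the problem when the structure with finite duality may be infinite. This determines exactly which finite-domain CSPs have a gadget reduction to a problem in $\mathrm{AC}^0$.

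## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $[m,n]=\{m,\dots,n\}$. Signatures are finite and relational, with positive arities. Structures are finite unless we say otherwise. Throughout, $\mathbb B$ is a finite structure with signature $\tau$.

### 2.1 Structures and Gadgets

We write $\mathbb X[W]$ for the substructure induced by $W$. The expansion of $\mathbb B$ by a new symbol $\mathrm{Eq}$ for the equality relation is denoted by $\mathbb B^=$. A *tree* is a structure whose incidence multigraph is a tree. In particular, its tuples are injective.

A *gadget* of dimension $d$ consists of a pp-formula with $rd$ free variables for every $r$-ary $R\in\tau$. Equality atoms are allowed. A gadget defines two constructions.

- The structure $\phi(\mathbb X)$ has points $(x,1),\dots,(x,d)$ for every $x\in X$. For every tuple of $\mathbb X$ it has a copy of the corresponding formula, with new points for the quantified variables. Points are identified as the equality atoms demand.
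- The structure $\psi(\mathbb A)$ has domain $A^d$ and the relations defined by the formulas.

For all structures, finite or not, $\phi(\mathbb X)\to\mathbb A$ if and only if $\mathbb X\to\psi(\mathbb A)$.

The gadget is a *gadget reduction* from $\mathrm{CSP}(\mathbb B)$ to an isomorphism-closed class $\mathcal L$ if $\mathbb X\to\mathbb B\iff\phi(\mathbb X)\in\mathcal L$ for all finite $\mathbb X$. A possibly infinite structure $\mathbb A$ *pp-constructs* $\mathbb B$ if $\mathbb B$ is homomorphically equivalent to some $\psi(\mathbb A)$. By compactness, this holds if and only if $\mathrm{CSP}(\mathbb B)$ has a gadget reduction to $\mathrm{CSP}(\mathbb A)$.

As an input to a circuit, a structure whose domain is a subset of $[N]$ is encoded by the characteristic vectors of its domain and its relations. Circuit families need not be uniform. Every first-order definable class is in $\mathrm{AC}^0$.

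### 2.2 Minions

We index the arguments of a function by any nonempty finite set $N$, and write $\mathcal M^{(N)}$ for the corresponding part of a minion $\mathcal M$. The minor of $t$ given by $\pi\colon N\to N'$ is $t_\pi$. We write $\mathcal M\to\mathcal N$ if there is a minion homomorphism.

The *free structure* $F_{\mathcal M}(\mathbb K)$ has domain $\mathcal M^{(K)}$. Its relation $R$ consists of the tuples $(t_{\pi_1},\dots,t_{\pi_r})$ with $t\in\mathcal M^{(R^{\mathbb K})}$, where $\pi_i\colon R^{\mathbb K}\to K$ is the $i$-th projection.

**Theorem 2.1** ([BOP, BBKO]).

1. A finite structure $\mathbb A$ pp-constructs $\mathbb B$ if and only if $\mathrm{Pol}(\mathbb A)\to\mathrm{Pol}(\mathbb B)$.
2. $\mathcal M\to\mathrm{Pol}(\mathbb K)$ if and only if $F_{\mathcal M}(\mathbb K)\to\mathbb K$.
3. There are minion homomorphisms in both directions between $\mathrm{Pol}(\mathbb B)$ and the clone of idempotent polymorphisms of the core of $\mathbb B$.

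An operation is *fully symmetric* if it is invariant under all permutations of its arguments. It is *totally symmetric* if its value depends only on the set of its arguments. Let $\mathcal I$ be the clone of all idempotent operations on $\{0,1\}$, and let $\mathbb T_n=([0,n-1];<)$.

For a finite simple group $G$, let $\mathbb S_G$ be the disjoint union of the primitive actions of $G$, with the graph of each $g\in G$ as a relation. No point of $\mathbb S_G$ is fixed by all of $G$. Put
$$\mathcal K=\{\mathbb T_3\}\cup\{\mathbb S_G\mid G\text{ a finite simple group}\}.$$

**Theorem 2.2** (Meyer and Starke [MS24]).

1. If $\mathcal D$ is a clone on a finite set, then $\mathcal I\to\mathcal D$, or $\mathcal D\to\mathrm{Pol}(\mathbb K)$ for some $\mathbb K\in\mathcal K$.
2. $\mathbb B$ has fully symmetric polymorphisms of all arities if and only if it pp-constructs no $\mathbb S_G$.

### 2.3 Dualities and Datalog

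A structure is *$\mathcal F$-free* if no member of $\mathcal F$ has a homomorphism to it. A possibly infinite structure $\mathbb A$ has *finite duality* if $\mathrm{CSP}(\mathbb A)$ is the class of finite $\mathcal F$-free structures for a finite set $\mathcal F$ of finite structures. The structure $\mathbb B$ has *tree duality* if for every $\mathbb X\not\to\mathbb B$ there is a tree that maps to $\mathbb X$ and not to $\mathbb B$.

We use the Datalog terminology of [MS26]. A program is *monadic* if its IDBs have arity at most one, and *arc* if each rule has at most one EDB atom. It *solves* $\mathrm{CSP}(\mathbb B)$ if it derives the goal predicate exactly on the structures $\mathbb X\not\to\mathbb B$. If the body of a rule has exactly one IDB atom, the *reversed rule* is obtained by exchanging this atom with the head.

**Theorem 2.3** ([FV, DP, NT]). The following are equivalent: $\mathbb B$ has tree duality; $\mathbb B$ has totally symmetric polymorphisms of all arities; a monadic Datalog program solves $\mathrm{CSP}(\mathbb B)$. These conditions are decidable, and they hold if $\mathbb B$ has finite duality.

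**Theorem 2.4** ([BK, FV]). If the core of $\mathbb B$ has Jónsson polymorphisms, then there is a $k$ such that for every $\mathbb X\not\to\mathbb B$ some structure of treewidth less than $k$ maps to $\mathbb X$ and not to $\mathbb B$.

**Theorem 2.5** (Herwig and Lascar [HL]). Let $\mathcal F$ be a finite set of finite structures and let $\mathbb M$ be a possibly infinite $\mathcal F$-free structure. Let $\mathbb M_0$ be a finite induced substructure, and let $P$ be a set of partial automorphisms of $\mathbb M_0$ that extend to automorphisms of $\mathbb M$. Then $\mathbb M_0$ has a finite $\mathcal F$-free extension $\mathbb N$ such that every member of $P$ extends to an automorphism of $\mathbb N$.

## 3 Switches, Escalators, and Skeletons

We begin with the forbidden structures.

**Definition 3.1.** The *switch* $\mathrm{Sw}(\mathbb K)$ over a structure $\mathbb K$ has two elements $0,1$ and two further elements $k^+,k^-$ for each $k\in K$. Define maps $\alpha,\beta$ that fix $0$ and $1$ by
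$$\alpha(k^+)=0,\quad\beta(k^+)=1,\quad\alpha(k^-)=1,\quad\beta(k^-)=0.$$
The relations of $\mathrm{Sw}(\mathbb K)$ are $\{0\}$, $\{1\}$, the graphs of $\alpha$ and $\beta$, and, for every relation $R$ of $\mathbb K$,
$$\{(0,\dots,0),(1,\dots,1)\}\cup\{(k_1^\epsilon,\dots,k_r^\epsilon)\mid (k_1,\dots,k_r)\in R,\ \epsilon\in\{+,-\}\}.$$

The CSP of a switch is an undirected reachability problem. Every potential edge carries an instance of $\mathrm{CSP}(\mathbb K)$, and the edge is present when that instance is unsatisfiable.

An *elevator chain* of length $n$ consists of operations $e,e_1,\dots,e_n$ with
$$e_i(x_1,\dots,x_{i-1},x_i,y,y,x_{i+1},\dots,x_n)\approx e(x_1,\dots,x_n)\approx e_i(x_1,\dots,x_{i-1},y,y,x_i,x_{i+1},\dots,x_n).$$
The notion is due to Starke [Sta], and these identities are equivalent to those in [MS26]. We introduce a version of bounded arity.

**Definition 3.2.** An *escalator chain* of length $n$ consists of operations $s_0,\dots,s_{n+1}$ and $r_1,\dots,r_n$ with
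$$s_0(x)\approx s_1(x,y,x),\qquad s_i(x,y,y)\approx s_{i+1}(x,y,x)\ \ (i\in[n-1]),\qquad s_n(x,y,y)\approx s_{n+1}(y),$$
$$r_i(x,y,z,w,w)\approx s_i(x,y,z)\approx r_i(x,y,w,w,z)\ \ (i\in[n]).$$

For a ternary member $s$ of a minion $\mathcal M$, put $s^0(x,y)=s(x,y,x)$ and $s^1(x,y)=s(x,y,y)$. Let $\mathcal M_s$ consist of all $t(x,y,z_1,\dots,z_m)\in\mathcal M$ with $t(x,y,z,\dots,z)=s(x,y,z)$. We regard $x,y$ as parameters and take minors in the $z_i$ only. This makes $\mathcal M_s$ a minion.

**Definition 3.3.** The operation $s$ is *soft* if $\mathcal I\to\mathcal M_s$. A *soft chain* consists of binary operations $q_0,\dots,q_n$ and soft operations $s_1,\dots,s_n$ such that

- $q_0$ depends only on its first argument and $q_n$ only on its second, and
- $\{s_i^0,s_i^1\}=\{q_{i-1},q_i\}$ for all $i\in[n]$.

Minion homomorphisms preserve all three kinds of chains. Next we describe information that a gadget can transport over long distances by equalities.

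**Definition 3.4.** Let $R\in\tau$ and $S,S'\subseteq B$. The pairs $(i,S)$ and $(j,S')$ are *linked in $R$* if $a_i\in S\iff a_j\in S'$ for all $a\in R^{\mathbb B}$.

For a $\tau$-structure $\mathbb X$, let $\sim$ be the smallest equivalence relation on $X\times 2^B$ such that $(x_i,S)\sim(x_j,S')$ whenever $(x_1,\dots,x_r)\in R^{\mathbb X}$ and $(i,S),(j,S')$ are linked in $R$. A set $W\subseteq X$ is a *witness* if no homomorphism $h\colon\mathbb X[W]\to\mathbb B$ satisfies
$$h(x)\in S\iff h(y)\in S'\qquad\text{whenever }x,y\in W\text{ and }(x,S)\sim(y,S').\tag{1}$$
The structure $\mathbb B$ is *local* if there is a $k$ such that every $\mathbb X\not\to\mathbb B$ has a witness of size at most $k$.

Our duality extends the idea of unfoldings [Egr, BS, MS26] to trees. A *step* is a triple $(R,i,j)$, where $i$ and $j$ are positions of $R$. A *route* $w$ is a sequence of $\ell\ge0$ steps.

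The structure $\mathbb P_w$ has elements $c_0,\dots,c_\ell$. For the $m$-th step $(R,i,j)$ it has an $R$-tuple with $c_{m-1}$ in position $i$, with $c_m$ in position $j$, and with new elements elsewhere. If $i=j$, then $c_{m-1}=c_m$. The route *leads from $x$ to $y$* in $\mathbb X$ if some homomorphism $\mathbb P_w\to\mathbb X$ sends $c_0$ to $x$ and $c_\ell$ to $y$.

An *unfolding* of $w$ is a route obtained from a walk from $0$ to $\ell$ in the path $0,1,\dots,\ell$. If the $m$-th step of $w$ is $(R,i,j)$, then a move from $m-1$ to $m$ contributes $(R,i,j)$ and a move from $m$ to $m-1$ contributes $(R,j,i)$.

**Definition 3.5.** A *skeleton* is a tree whose tuples are $\tau$-tuples or pairs labelled by routes. Its *realization* is obtained by replacing each pair with label $w$ by a copy of $\mathbb P_w$. Its *unfoldings* are obtained by replacing each such pair by $\mathbb P_{w'}$ for some unfolding $w'$ of $w$.

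The structure $\mathbb B$ has *$n$-fixed unfolded tree duality* if for every $\mathbb X\not\to\mathbb B$ there is a skeleton with at most $n$ tuples whose realization maps to $\mathbb X$ and none of whose unfoldings maps to $\mathbb B$.

**Definition 3.6.** A Datalog program is *layered* if its IDBs can be given integer ranks so that every rule is of one of two kinds.

- *Descending:* all IDBs in the body have smaller rank than the head.
- *Symmetric:* the body has exactly one IDB atom, this atom has the same rank as the head, and the reversed rule belongs to the program.

The $n$-almost symmetric programs of [MS26] are linear and layered. Layered programs need not be linear.

Finally, for $m\ge1$ let
$$\mathbb H_m=\big([0,m];\ \{0\},\ \{m\},\ \{(a,b,c)\mid c\le\max(a,b)+1\}\big).$$
We read its three relations as the Horn clauses $a$, $\neg a$, and $a\wedge b\Rightarrow c$. An instance maps to $\mathbb H_m$ if and only if no negated variable has a derivation of height less than $m$. Indeed, a derivation of height $j$ forces a value at most $j$. Conversely, we may send each variable to the minimum of $m$ and the least height of a derivation of it. Hence $\mathbb H_m$ has finite duality.

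## 4 Main Results

**Theorem 4.1.** Let $\mathbb B$ be a structure with a finite domain and a finite relational signature. Then the following are equivalent.

1. $\mathbb B$ is pp-constructable from a finite structure with finite duality.
2. $\mathrm{Pol}(\mathbb B)$ contains an elevator chain and totally symmetric operations of all arities.
3. $\mathrm{Pol}(\mathbb B)$ contains an escalator chain and fully symmetric operations of all arities.
4. $\mathbb B$ pp-constructs neither $\mathrm{Sw}(\mathbb T_3)$ nor $\mathbb S_G$ for any finite simple group $G$.
5. $\mathbb B$ is local and has tree duality.
6. $\mathbb B$ has $n$-fixed unfolded tree duality for some $n$.
7. $\mathbb B$ is pp-constructable from $\mathbb H_m$ for some $m$.
8. A layered arc monadic Datalog program solves $\mathrm{CSP}(\mathbb B)$.
9. A layered monadic Datalog program solves $\mathrm{CSP}(\mathbb B^=)$.

**Theorem 4.2.** Let $\mathbb B$ be a structure with a finite domain and a finite relational signature. Then the following are equivalent.

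- (a) $\mathbb B$ is pp-constructable from a possibly infinite structure with finite duality.
- (b) $\mathrm{CSP}(\mathbb B)$ has a gadget reduction to a class in $\mathrm{AC}^0$.
- (c) $\mathbb B$ does not pp-construct $\mathrm{Sw}(\mathbb K)$ for any $\mathbb K\in\mathcal K$.
- (d) $\mathrm{Pol}(\mathbb B)$ contains a soft chain.
- (e) $\mathbb B$ is local.

If these conditions fail, then every class to which $\mathrm{CSP}(\mathbb B)$ has a gadget reduction is L-hard under $\mathrm{AC}^0$ reductions.

Sections 5–7 prove Theorem 4.2, which supplies the main step $(4)\Rightarrow(5)$ of Theorem 4.1. Sections 8–10 deal with trees and Datalog. The implications are collected in Section 11.

## 5 Switches Are Hard

We show that the identifications made by a gadget do not reveal whether a switch is on or off.

**Lemma 5.1.** Suppose that $\mathbb B$ pp-constructs $\mathrm{Sw}(\mathbb K)$ with $\mathbb K\in\mathcal K$. Then every class $\mathcal L$ to which $\mathrm{CSP}(\mathbb B)$ has a gadget reduction is L-hard under $\mathrm{AC}^0$ reductions.

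*Proof.* For a structure $\mathbb Y$ in the signature of $\mathbb K$, obtain $\mathbb Y^{uv}$ by adding elements $u,v$ and the constraints $\alpha(y)=u$ and $\beta(y)=v$ for all $y\in Y$. If $\mathbb Y\to\mathbb K$, then all four assignments of $0,1$ to $u,v$ extend to homomorphisms $\mathbb Y^{uv}\to\mathrm{Sw}(\mathbb K)$. Let $\mathbb O$ have a single element $o$ and all relations nonempty. Then $\mathbb O\not\to\mathbb K$, so for $\mathbb O^{uv}$ exactly the two assignments with $u=v$ extend.

For a route $w$ in the signature of $\mathbb K$, obtain $w^*$ by replacing each step $(R,i,j)$ by $(R,i,j)(R,j,i)(R,i,j)$. Then $\mathbb P_{w^*}\to\mathbb K$. For $\mathbb S_G$ this holds because all relations are graphs of permutations. For $\mathbb T_3$, each block of three steps can start and end at $1$, because of the walk $1\to2\leftarrow0\to1$. Let $\mathbb Y_N$ be the disjoint union of the $\mathbb P_{w^*}$ over all routes of length at most $N$. Thus $\mathbb Y_N\to\mathbb K$.

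*Claim. Let $\phi$ be a gadget, and call the points $(u,p)$ and $(v,p)$ terminal. For all large $N$, the same pairs of terminal points are identified in $\phi(\mathbb O^{uv})$ and in $\phi(\mathbb Y_N^{uv})$.*

One inclusion follows from $\mathbb Y_N\to\mathbb O$. For the other, consider a chain of identifications between two terminal points of $\phi(\mathbb O^{uv})$, each caused by the formula of a single tuple. We may assume that all its inner points have the form $(o,p)$. Record the relation and the two positions of each identification caused by a tuple of $\mathbb O$. This gives a route $w$.

The chain can be followed along $\mathbb P_{w^*}$ by using each recorded identification forwards, backwards, and forwards again. The other identifications are available because every element of $\mathbb Y_N$ has an $\alpha$- and a $\beta$-constraint. There are finitely many pairs of terminal points, so the claim follows.

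Let $\phi_1$ reduce $\mathrm{CSP}(\mathrm{Sw}(\mathbb K))$ to $\mathrm{CSP}(\mathbb B)$, and let $\phi_2$ reduce $\mathrm{CSP}(\mathbb B)$ to $\mathcal L$. Substituting the formulas of $\phi_2$ into those of $\phi_1$ gives a gadget $\phi_3$. Choose $N$ as in the claim for both $\phi_1$ and $\phi_3$.

Given an undirected graph $\Gamma$ on $[n]$, build $\mathbb X_\Gamma$ as follows. Constrain vertex $1$ to $\{0\}$ and vertex $n$ to $\{1\}$. For $u<v$, attach $\mathbb O^{uv}$ if $uv$ is an edge and $\mathbb Y_N^{uv}$ otherwise. Then $\phi_2(\phi_1(\mathbb X_\Gamma))\in\mathcal L$ if and only if $1$ and $n$ are not connected in $\Gamma$.

For $\phi\in\{\phi_1,\phi_3\}$, the structure $\phi(\mathbb X_\Gamma)$ is a union of pieces of bounded size, each depending on at most one input bit. The pieces overlap only in the points $(u,p)$ with $u\in[n]$. By the claim, the identifications among these points do not depend on $\Gamma$. Hence $\phi(\mathbb X_\Gamma)$ is computable in $\mathrm{AC}^0$.

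The only difference between $\phi_3(\mathbb X_\Gamma)$ and $\phi_2(\phi_1(\mathbb X_\Gamma))$ is that the former may contain several copies of the quantified variables for one tuple of $\phi_1(\mathbb X_\Gamma)$. All but the first copy can be deleted in $\mathrm{AC}^0$. So undirected non-reachability, which is L-hard [Imm], reduces to $\mathcal L$. ∎

## 6 From Forbidden Switches to Soft Chains

Let $\mathcal C$ be the clone of idempotent polymorphisms of the core of $\mathbb B$, and let $C$ be its domain. The ternary members of $\mathcal C$ form a finite monoid $\mathcal T$ under
$$(st)(x,y,z)=s(x,y,t(x,y,z)).$$
For $J\subseteq\mathcal T$, consider the undirected graph on the binary members of $\mathcal C$ with edges $\{s^0,s^1\}$ for $s\in J$. We say that $J$ *connects* if the two projections $x$ and $y$ lie in the same component. For a structure $\mathbb K$ put
$$J_{\mathbb K}=\{s\in\mathcal T\mid \mathcal C_s\not\to\mathrm{Pol}(\mathbb K)\}.$$

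**Lemma 6.1.**

1. $\mathcal C_s\to\mathcal C_{fsg}$ for all $f,s,g\in\mathcal T$. In particular, $J_{\mathbb K}$ is a two-sided ideal.
2. If $J$ and $J'$ connect, then so does $JJ'$.

*Proof.* For (1), send $t$ to $f(x,y,t(x,y,g(x,y,z_1),\dots,g(x,y,z_m)))$.

For (2), let $s\in J$. The map $q\mapsto s(x,y,q(x,y))$ turns a $J'$-path from $x$ to $y$ into a $JJ'$-walk from $s^0$ to $s^1$. Apply this to each edge of a $J$-path from $x$ to $y$. ∎

**Lemma 6.2.** If $J_{\mathbb K}$ does not connect, then $\mathbb B$ pp-constructs $\mathrm{Sw}(\mathbb K)$.

*Proof.* Write $\mathbb Q=\mathrm{Sw}(\mathbb K)$. By Theorem 2.1 it suffices to find a homomorphism $f\colon F_{\mathcal C}(\mathbb Q)\to\mathbb Q$.

We identify binary operations with members of $\mathcal C^{(\{0,1\})}$. Choose a colouring $\chi$ of them by $0$ and $1$ that is constant on the components for $J_{\mathbb K}$ and has $\chi(x)=0$ and $\chi(y)=1$. For each $s\notin J_{\mathbb K}$, fix a homomorphism $\kappa_s\colon F_{\mathcal C_s}(\mathbb K)\to\mathbb K$. Let $\gamma\colon Q\to\{0,1\}$ send $0$ to $0$ and everything else to $1$.

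Let $t\in\mathcal C^{(Q)}$. If $\chi(t_\alpha)=\chi(t_\beta)$, let $f(t)$ be this value. Otherwise exactly one of the two values differs from $\chi(t_\gamma)$. Put $\epsilon=+$ if it is $\chi(t_\alpha)$, and $\epsilon=-$ if it is $\chi(t_\beta)$.

Obtain $t'$ from $t$ by renaming each argument $k^\epsilon$ to $k$ and identifying each argument $k^{-\epsilon}$ with the argument $1$. With the arguments $0$ and $1$ as parameters, $t'$ belongs to $\mathcal C_s^{(K)}$ for a unique $s\in\mathcal T$. We have $s^1=t_\gamma$. Moreover, $s^0=t_\alpha$ if $\epsilon=+$, and $s^0=t_\beta$ if $\epsilon=-$. Thus $\chi(s^0)\ne\chi(s^1)$, and so $s\notin J_{\mathbb K}$. Let $f(t)$ be the element of $\{\kappa_s(t')^+,\kappa_s(t')^-\}$ for which
$$\alpha(f(t))=\chi(t_\alpha)\quad\text{and}\quad\beta(f(t))=\chi(t_\beta).\tag{2}$$
Note that (2) holds in the first case as well.

The map $f$ preserves $\{0\}$ and $\{1\}$ by the choice of $\chi$. The relation of the free structure for the graph of $\alpha$ consists of the pairs $(t,t_\alpha)$, where $\alpha$ is now viewed as a map $Q\to Q$. Since $\alpha\alpha=\beta\alpha=\alpha$, we have $f(t_\alpha)=\chi(t_\alpha)=\alpha(f(t))$. The same argument applies to $\beta$.

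Finally, let $R$ be a symbol of $\mathbb K$, let $t\in\mathcal C^{(R^{\mathbb Q})}$, and put $t_i=t_{\pi_i}$. The maps $\alpha\pi_i$, $\beta\pi_i$, and $\gamma\pi_i$ do not depend on $i$. Hence all $t_i$ fall into the same case. In the first case they are mapped to $(0,\dots,0)$ or $(1,\dots,1)$.

In the second case they have the same $\epsilon$ and the same $s$, and their images have the same sign. Apply the construction of $t'$ to $t$, with $R^{\mathbb K}$ in place of $K$. This gives a member of $\mathcal C_s^{(R^{\mathbb K})}$ with minors $t_1',\dots,t_r'$. Therefore $(\kappa_s(t_1'),\dots,\kappa_s(t_r'))\in R^{\mathbb K}$, and $(f(t_1),\dots,f(t_r))\in R^{\mathbb Q}$. ∎

The minions $\mathcal C_s$ are not clones, so Theorem 2.2 does not apply to them directly. We borrow an idea from tame congruence theory [HM] and restrict to the image of an idempotent polynomial.

**Lemma 6.3.** If $e\in\mathcal T$ and $ee=e$, then there is a clone $\mathcal D$ on a finite set with $\mathcal C_e\to\mathcal D\to\mathcal C_e$.

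*Proof.* Let $U$ be the set of all maps $u\colon C^2\to C$ with $e(x,y,u(x,y))=u(x,y)$. We suppress the parameters $x,y$ from now on. For $t\in\mathcal C_e$ define an operation on $U$ by
$$t^U(u_1,\dots,u_m)=e(t(u_1,\dots,u_m)).$$
These operations form a clone $\mathcal D$. The projections come from $e(z_i)$, and the composition of $t^U$ with $t_1^U,\dots,t_m^U$ comes from $t(e(t_1),\dots,e(t_m))\in\mathcal C_e$. The map $t\mapsto t^U$ preserves minors.

Conversely, send $t^U$ to $e(t(e(z_1),\dots,e(z_m)))\in\mathcal C_e$. This is well defined because $(x,y)\mapsto e(x,y,c)$ belongs to $U$ for each $c\in C$. It also preserves minors. ∎

**Lemma 6.4.** If $\mathbb B$ pp-constructs no $\mathrm{Sw}(\mathbb K)$ with $\mathbb K\in\mathcal K$, then $\mathrm{Pol}(\mathbb B)$ contains a soft chain.

*Proof.* By Lemma 6.2, $J_{\mathbb K}$ connects for every $\mathbb K\in\mathcal K$. As $\mathcal T$ is finite, there are only finitely many distinct ideals among them. Their intersection $J$ contains their product, so $J$ connects by Lemma 6.1. Hence $J^N$ connects for $N=|\mathcal T|+1$.

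Let $s=s_1\cdots s_N$ with all $s_i\in J$. There are $i<j$ with $s_1\cdots s_i=s_1\cdots s_j$. Let $e\in J$ be a power of $s_{i+1}\cdots s_j$ with $ee=e$. Then
$$s=(s_1\cdots s_i)\,e\,(s_{j+1}\cdots s_N).$$
Since $e\in J$, the clone $\mathcal D$ of Lemma 6.3 maps to no $\mathrm{Pol}(\mathbb K)$ with $\mathbb K\in\mathcal K$. Theorem 2.2 and Lemma 6.1 give $\mathcal I\to\mathcal D\to\mathcal C_e\to\mathcal C_s$.

So every member of $J^N$ is soft. Therefore $\mathcal C$ contains a soft chain, and so does $\mathrm{Pol}(\mathbb B)$. ∎

## 7 From Soft Chains to Locality

Let $\tilde{\mathbb B}$ be the following $\tau$-structure. Its elements are the maps $u\colon2^B\to\{0,1\}$ with $u(\emptyset)=0$ and $u(B)=1$. A tuple $(u_1,\dots,u_r)$ belongs to $R^{\tilde{\mathbb B}}$ if $u_i(S)=u_j(S')$ whenever $(i,S)$ and $(j,S')$ are linked in $R$. If $R^{\mathbb B}$ is empty, then so is $R^{\tilde{\mathbb B}}$. For $b\in B$, define $\delta_b$ by $\delta_b(S)=1\iff b\in S$. Then $b\mapsto\delta_b$ is a homomorphism $\mathbb B\to\tilde{\mathbb B}$.

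A *soft solution* of $\mathbb X$ is a homomorphism $x\mapsto u_x$ from $\mathbb X$ to $\tilde{\mathbb B}$. Equivalently, it is a labelling of the $\sim$-classes by $0$ and $1$ that gives each $(x,B)$ the label $1$ and each $(x,\emptyset)$ the label $0$. It is *exact on $W$* if there is a homomorphism $h\colon\mathbb X[W]\to\mathbb B$ with $u_x=\delta_{h(x)}$ for all $x\in W$.

We call $W$ *blocking* if no soft solution is exact on $W$. A homomorphism $\mathbb X'\to\mathbb X$ maps blocking sets to blocking sets, because soft solutions and exactness pull back along it.

**Lemma 7.1.** If $\mathbb X$ has a blocking set $W$, then it has a witness of size at most $\max(|W|,2)$.

*Proof.* If $(x,B)\sim(y,\emptyset)$ for some $x,y$, then $\{x,y\}$ is a witness. Otherwise we show that $W$ is one. Suppose that $h\colon\mathbb X[W]\to\mathbb B$ satisfies (1). Label the class of $(x,S)$ by $\delta_{h(x)}(S)$ for $x\in W$. Label the class of each $(y,B)$ by $1$, and all remaining classes by $0$.

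If $x\in W$ and $(x,S)\sim(y,B)$, then $x$ and $y$ lie in the same component of $\mathbb X$. Hence $(y,B)\sim(x,B)$, and $h(x)\in S$ by (1). In the same way, $(x,S)\sim(y,\emptyset)$ implies $h(x)\notin S$. So the labelling is well defined and is a soft solution that is exact on $W$, a contradiction. ∎

**Lemma 7.2.** A ternary $s\in\mathrm{Pol}(\mathbb B)$ is soft if and only if there is a homomorphism $\tilde s\colon\mathbb B\times\mathbb B\times\tilde{\mathbb B}\to\mathbb B$ with $\tilde s(a,b,\delta_c)=s(a,b,c)$ for all $a,b,c$.

*Proof.* Every $g\in\mathcal I$, applied pointwise, is a polymorphism of $\tilde{\mathbb B}$. Given $\tilde s$, sending $g$ to $\tilde s(x,y,g(\delta_{z_1},\dots,\delta_{z_m}))$ is therefore a minion homomorphism $\mathcal I\to\mathrm{Pol}(\mathbb B)_s$.

Conversely, let $\xi$ be such a minion homomorphism. The domain of $\tilde{\mathbb B}$ is $\mathcal I^{(B)}$, and $\delta_c$ is the projection to the argument $c$. Put $\tilde s(a,b,u)=\xi(u)(a,b,(c)_{c\in B})$. Then $\tilde s(a,b,\delta_c)=s(a,b,c)$.

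Let $(u_1,\dots,u_r)\in R^{\tilde{\mathbb B}}$. Define $g$ on the subsets of $R^{\mathbb B}$ by $g(\pi_i^{-1}(S))=u_i(S)$, and by $0$ on all other subsets. This is well defined by the definition of linked pairs. We have $g\in\mathcal I^{(R^{\mathbb B})}$ and $g_{\pi_i}=u_i$. Apply the polymorphism $\xi(g)$ to $a,b\in R^{\mathbb B}$ and to the list of all tuples of $R^{\mathbb B}$. The result is $(\tilde s(a_i,b_i,u_i))_{i\in[r]}$, which therefore lies in $R^{\mathbb B}$. ∎

A family $f=(f_x)_{x\in X}$ of binary operations on $B$ is *compatible* if $(f_{x_i}(a_i,b_i))_{i\in[r]}\in R^{\mathbb B}$ for all $(x_1,\dots,x_r)\in R^{\mathbb X}$ and all $a,b\in R^{\mathbb B}$. A binary polymorphism gives a constant compatible family. For soft solutions $u,v$ define
$$f(u,v)_x(S)=u_x\big(\{a\mid v_x(\{b\mid f_x(a,b)\in S\})=1\}\big).$$

**Lemma 7.3.** Let $f$ be compatible.

1. $f(u,v)$ is a soft solution.
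2. If $u_x=\delta_a$ and $v_x=\delta_b$, then $f(u,v)_x=\delta_{f_x(a,b)}$. Hence $f(u,v)$ is exact wherever both $u$ and $v$ are.
3. If $f$ is a polymorphism that depends only on its first argument, then $f(u,v)$ is exact wherever $u$ is. The same holds for the second argument and $v$.

*Proof.* Clearly $f(u,v)_x$ sends $B$ to $1$ and $\emptyset$ to $0$. Let $(x_1,\dots,x_r)\in R^{\mathbb X}$, and let $(i,S)$ and $(j,S')$ be linked in $R$. For each $a\in R^{\mathbb B}$, compatibility shows that the sets
$$\{b\mid f_{x_i}(a_i,b)\in S\}\quad\text{and}\quad\{b\mid f_{x_j}(a_j,b)\in S'\}$$
are linked at the positions $i$ and $j$. So $v_{x_i}$ and $v_{x_j}$ give them the same value. This says that the two sets to which $u_{x_i}$ and $u_{x_j}$ are applied are linked too, which proves (1).

Item (2) is immediate. For (3), if $f(a,b)=g(a)$, then $f(u,v)_x(S)=u_x(g^{-1}(S))$. If $f(a,b)=g(b)$, then $f(u,v)_x(S)=v_x(g^{-1}(S))$. In both cases $g$ is an endomorphism. ∎

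The next proof patches together two near-solutions along a chain of operations, as in [LLT] and [Bar]. Here patching requires the near-solutions to agree on the classes that cross the patch. We arrange this with the sunflower lemma.

**Lemma 7.4.** If $\mathrm{Pol}(\mathbb B)$ contains a soft chain, then $\mathbb B$ is local.

*Proof.* **Step 1: bounded treewidth.** The idempotent clone $\mathcal C$ also contains a soft chain. For this chain, let $\xi_i\colon\mathcal I\to\mathcal C_{s_i}$ be minion homomorphisms. Put $j_i(x,y,z)=\xi_i(\mathrm{maj})(x,z,x,y,z)$, where $\mathrm{maj}$ is the Boolean majority operation. Then
$$j_i(x,y,x)=x,\qquad j_i(x,x,z)=s_i^0(x,z),\qquad j_i(x,z,z)=s_i^1(x,z).$$
Consider the sequence $q_0(x,z),j_1,q_1(x,z),\dots,j_n,q_n(x,z)$, which runs from $x$ to $z$. All its members become $x$ when $z=x$. Neighbouring members agree when $y=x$ or when $y=z$. After repeating members where necessary, it is a Jónsson chain.

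By Theorem 2.4 and Lemma 7.1, it now suffices to find a blocking set of bounded size in each $\mathbb X\not\to\mathbb B$ of treewidth less than a fixed $k$. From now on $q_0,\dots,q_n,s_1,\dots,s_n$ denotes a soft chain in $\mathrm{Pol}(\mathbb B)$.

**Step 2: a minimal set of bags.** Fix a rooted tree decomposition of $\mathbb X$ with bags of size at most $k$, in which every node has at most two children. For a set $H$ of nodes, an *$H$-solution* is a soft solution that is exact on the bag of each node of $H$. Call $H$ *closed* if it is closed under least common ancestors.

The set of all nodes is closed and has no solution, because $\mathbb X\not\to\mathbb B$. Let $H$ be an inclusion-minimal closed set without a solution. The union of its bags is blocking, so it suffices to bound $|H|$.

Under the ancestor order, $H$ is empty or a rooted tree in which every node has at most two children. So if $H$ is large, it contains a long chain. For a node $t$, let $\Lambda(t)$ be the set of classes of the pairs $(x,S)$ with $x$ in the bag of $t$. Put
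$$c=k2^{|B|}\qquad\text{and}\qquad M=(n+1)2^c+1.$$
Then $|\Lambda(t)|\le c$. Apply the sunflower lemma [ER] to the sets $\Lambda(t)$ of every second node of a long chain, allowing repeated sets. If $|H|$ exceeds a bound depending only on $c$ and $M$, we obtain nodes $p_0,\dots,p_M\in H$ and a set $\Lambda$ such that

- $p_i$ is a descendant of $p_{i-1}$, and some node of $H$ lies strictly between them;
- $\Lambda(p_i)\cap\Lambda(p_j)=\Lambda$ for all $i\ne j$.

We derive a contradiction by constructing an $H$-solution.

Let $Z_0$ be the set of nodes that are not proper descendants of $p_0$. For $i\in[M]$, let $Z_i$ be the subtree rooted at $p_{i-1}$ without the proper descendants of $p_i$. Let $Z_{M+1}$ be the subtree rooted at $p_M$. Then $Z_i\cap Z_{i+1}=\{p_i\}$, and all other pairs of these sets are disjoint.

**Step 3: two near-solutions.** For each $i\in[M]$ there is a node $t_i\in H\cap Z_i\setminus\{p_{i-1},p_i\}$ such that $H\setminus\{t_i\}$ is closed. To see this, take $t\in H$ strictly between $p_{i-1}$ and $p_i$. If $t$ has only one child in $H$, put $t_i=t$. Otherwise let $t_i$ be a leaf of $H$ in the branch below $t$ that does not contain $p_i$.

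By minimality there is an $(H\setminus\{t_i\})$-solution $u^i$. Among the $2^c+1$ indices $1,1+(n+1),\dots,M$ there are $i<j$ such that $u^i$ and $u^j$ agree on $\Lambda$. Put $u=u^j$ and $v=u^i$. Note that $j>i+n$, and that both $u$ and $v$ are exact on the bags of $p_0,\dots,p_M$.

**Step 4: one link of the chain.** Let $\ell\in[n]$, $p=p_{i+\ell-1}$, and $p'=p_{i+\ell}$. We construct a soft solution $y^\ell$ that

- is exact wherever both $u$ and $v$ are,
- agrees with $q_{\ell-1}(u,v)$ on the bag of $p$, and
- agrees with $q_\ell(u,v)$ on the bag of $p'$.

Suppose first that $s_\ell^0=q_{\ell-1}$ and $s_\ell^1=q_\ell$. Let $z$ label the classes in $\Lambda(p)$ as $u$ does and all other classes as $v$ does. This is a soft solution. It agrees with $u$ on the bag of $p$. It agrees with $v$ on the bag of $p'$, because $u$ and $v$ agree on $\Lambda(p)\cap\Lambda(p')=\Lambda$.

By Lemma 7.2, the family $f_x(a,b)=\tilde s_\ell(a,b,z_x)$ is compatible. Put $y^\ell=f(u,v)$, which is exact where required by Lemma 7.3. If $x$ is in the bag of $p$, with $u_x=\delta_a$ and $v_x=\delta_b$, then
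$$f_x(a,b)=s_\ell(a,b,a)=q_{\ell-1}(a,b).$$
On the bag of $p'$ we get $s_\ell(a,b,b)=q_\ell(a,b)$ in the same way. If instead $s_\ell^0=q_\ell$ and $s_\ell^1=q_{\ell-1}$, exchange $u$ and $v$ in the definition of $z$.

**Step 5: patching.** On the bags of $Z_m$ use
$$q_0(u,v)\ \text{ if }m\le i,\qquad y^{m-i}\ \text{ if }i<m\le i+n,\qquad q_n(u,v)\ \text{ if }m>i+n.$$
The choices for $Z_m$ and $Z_{m+1}$ agree on the bag of $p_m$. An element that occurs in bags of both $Z_m$ and $Z_{m'}$, with $m<m'$, lies in the bags of $p_m,\dots,p_{m'-1}$. So the choices define a single map on $X$. It is a soft solution because every tuple lies in a bag.

Let $t\in H\cap Z_m$. If $m\ne j$, then $u$ is exact on the bag of $t$. If $m\neq i$, then $v$ is. Since $j>i+n$, Lemma 7.3 shows in each of the three cases that the patched map is exact on this bag. So it is an $H$-solution, a contradiction. ∎

**Lemma 7.5.** If $\mathbb B$ is local, then it is pp-constructable from a countable structure with finite duality.

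*Proof.* View each $\delta_b$ as a Boolean tuple indexed by $2^B$. Let $\mathbb E$ be the structure on $\{0,1\}$ with the relation $D=\{\delta_b\mid b\in B\}$ and, for $R\in\tau$, the relations
$$\hat R=\{(\delta_{a_1},\dots,\delta_{a_r})\mid a\in R^{\mathbb B}\}.$$
Consider the gadget whose formula for $R$ has variables $z_i=(z_{i,S})_{S\subseteq B}$. It is the conjunction of $\hat R(z_1,\dots,z_r)$, all $D(z_i)$, and the equalities $z_{i,S}=z_{j,S'}$ for all linked pairs. The elements of $\phi(\mathbb X)$ are the $\sim$-classes.

If $\mathbb X\to\mathbb B$, then $\phi(\mathbb X)\to\mathbb E$. If $W$ is a witness, then the classes of the pairs $(x,S)$ with $x\in W$ induce a substructure that does not map to $\mathbb E$. Indeed, a homomorphism to $\mathbb E$ would yield an $h$ satisfying (1), with arbitrary values on the isolated elements of $\mathbb X$.

Let $k$ bound the size of witnesses. Let $\mathcal F$ consist of the connected structures with at most $k2^{|B|}$ elements that do not map to $\mathbb E$, up to isomorphism. Then $\mathbb X\to\mathbb B$ if and only if $\phi(\mathbb X)$ is $\mathcal F$-free.

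Let $\mathbb A$ be the disjoint union of all finite $\mathcal F$-free structures, up to isomorphism. Since the members of $\mathcal F$ are connected, $\mathrm{CSP}(\mathbb A)$ is the class of finite $\mathcal F$-free structures. ∎

## 8 From Symmetric Operations to Trees

Fully symmetric polymorphisms do not imply tree duality in general. For the structures of Theorem 4.2 they do.

**Lemma 8.1.** Suppose that $\mathbb B$ has fully symmetric polymorphisms of all arities and is pp-constructable from a possibly infinite structure $\mathbb A$ with finite duality. Then $\mathbb B$ has tree duality.

*Proof.* Let $\mathcal F$ witness the finite duality of $\mathbb A$, and let $\mathbb B$ be homomorphically equivalent to $\psi(\mathbb A)$. Let $\mathbb X$ be connected and suppose that every tree that maps to $\mathbb X$ also maps to $\mathbb B$. We must show that $\mathbb X\to\mathbb B$.

Let $\mathbb U$ be the possibly infinite tree given by the universal cover of the incidence multigraph of $\mathbb X$. Its deck transformations act transitively on each fibre of the covering map $\mathbb U\to\mathbb X$. By compactness, $\mathbb U\to\mathbb B$. Hence $\mathbb M=\phi(\mathbb U)$ maps to $\mathbb A$ and is $\mathcal F$-free. The deck transformations induce automorphisms of $\mathbb M$, and the canonical homomorphism $\eta\colon\mathbb U\to\psi(\mathbb M)$ is equivariant.

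Choose a finite substructure $\mathbb U_0$ of $\mathbb U$ that contains a lift of every element and every tuple of $\mathbb X$. Choose a finite induced substructure $\mathbb M_0$ of $\mathbb M$ such that $\eta$ restricts to a homomorphism $\mathbb U_0\to\psi(\mathbb M_0)$. If $x,x'\in U_0$ lie in the same fibre, some deck transformation sends $x$ to $x'$. It restricts to a partial automorphism of $\mathbb M_0$ that sends the tuple $\eta(x)$ to $\eta(x')$.

By Theorem 2.5, all these partial automorphisms extend to automorphisms of a finite $\mathcal F$-free extension $\mathbb N$ of $\mathbb M_0$. As $\mathbb N\to\mathbb A$, there is a homomorphism $h\colon\psi(\mathbb N)\to\mathbb B$.

Let $g_1,\dots,g_m$ be the automorphisms of $\mathbb N$, acting coordinatewise on $\psi(\mathbb N)$. Let $f$ be a fully symmetric polymorphism of arity $m$. Then
$$h'(a)=f(h(g_1a),\dots,h(g_ma))$$
defines a homomorphism $\psi(\mathbb N)\to\mathbb B$ that is constant on orbits. So $h'\eta\colon\mathbb U_0\to\mathbb B$ is constant on fibres and induces a homomorphism $\mathbb X\to\mathbb B$. ∎

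## 9 From Locality to Skeletons and Horn Clauses

For a route $w$ of length $\ell$, let $\Gamma_w$ be the undirected multigraph on $[0,\ell]\times B$ defined as follows. If the $m$-th step is $(R,i,j)$, then each $a\in R^{\mathbb B}$ gives an edge between $(m-1,a_i)$ and $(m,a_j)$. Put
$$\sigma_w=\{(a,b)\mid (0,a)\text{ and }(\ell,b)\text{ are connected in }\Gamma_w\}.$$
Thus $(a,b)\in\sigma_w$ if and only if some unfolding of $w$ leads from $a$ to $b$ in $\mathbb B$. Consequently, some unfolding of a skeleton maps to $\mathbb B$ if and only if the skeleton itself does when each label $w$ is interpreted as $\sigma_w$.

**Lemma 9.1.**

1. Every polymorphism of $\mathbb B$ preserves $\sigma_w$.
2. If $(x,S)\sim(y,S')$ in $\mathbb X$, then there is a route $w$ from $x$ to $y$ such that $a\in S\iff b\in S'$ for all $(a,b)\in\sigma_w$.
3. If $w$ leads from $x$ to $y$ and $S\subseteq B$, then $(x,S_0)\sim(y,\sigma_w(S))$ for some $S_0\supseteq S$.

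*Proof.* (1) Let $(R_m,i_m,j_m)$ be the steps of $w$. We may assume that $\ell\geq1$. Two vertices of a graph are connected if and only if there is an integer flow of value one between them. So $(a,b)\in\sigma_w$ if and only if there are formal integer combinations $z_m$ of tuples of $R_m^{\mathbb B}$ with
$$\pi_{i_1}z_1=a,\qquad\pi_{j_m}z_m=\pi_{i_{m+1}}z_{m+1}\ \ (m<\ell),\qquad\pi_{j_\ell}z_\ell=b.$$
The multilinear extension of a polymorphism commutes with the linear extensions of the projections. It therefore preserves these equations.

For the other items, note that $\bigcup_m\{m\}\times S_m$ is a union of components of $\Gamma_w$ if and only if $(i_m,S_{m-1})$ and $(j_m,S_m)$ are linked in $R_m$ for every $m$. For (2), take the route given by a chain of linked pairs from $(x,S)$ to $(y,S')$. For (3), take the union of the components that meet $\{0\}\times S$. ∎

**Lemma 9.2.** If $\mathbb B$ is local and has tree duality, then it has $n$-fixed unfolded tree duality for some $n$.

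*Proof.* Let $\mathbb B^+$ be the expansion of $\mathbb B$ by the finitely many distinct relations $\sigma_w$. By Lemma 9.1(1) and Theorem 2.3, it has tree duality. Let $k$ bound the size of witnesses. There are finitely many structures of size at most $k$ in the signature of $\mathbb B^+$. Choose $n$ such that each of them that does not map to $\mathbb B^+$ has a tree obstruction with at most $n$ tuples.

Let $\mathbb X\not\to\mathbb B$, and let $W$ be a witness of size at most $k$. Expand $\mathbb X$ to $\mathbb X^+$ by putting $(x,y)$ into the relation for $\sigma_w$ whenever $w$ leads from $x$ to $y$. By Lemma 9.1(2), a homomorphism $\mathbb X^+[W]\to\mathbb B^+$ would satisfy (1). So there is none.

Hence some tree with at most $n$ tuples maps to $\mathbb X^+$ and not to $\mathbb B^+$. Label each of its new binary tuples by a route that accounts for its image in $\mathbb X^+$. This is the required skeleton. ∎

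**Lemma 9.3.** If $\mathbb B$ has $n$-fixed unfolded tree duality, then a layered arc monadic program solves $\mathrm{CSP}(\mathbb B)$, and some $\mathbb H_m$ pp-constructs $\mathbb B$.

*Proof.* Isolated elements of an instance $\mathbb X$ play no role, so we ignore them. Consider two inference rules.

- (R1) From $(x,S)$ and $(x,S')$ infer $(x,S'')$ for any $S''\supseteq S\cap S'$.
- (R2) For $(x_1,\dots,x_r)\in R^{\mathbb X}$, from $(x_1,S_1),\dots,(x_r,S_r)$ infer $(x_i,\pi_i(R^{\mathbb B}\cap (S_1\times\dots\times S_r)))$.

Let $D_0$ be the $\sim$-closure of the set of all pairs $(x,B)$. Let $D_{j+1}$ be the $\sim$-closure of the set of pairs inferred from $D_j$ in one step. By (R1), $D_j\subseteq D_{j+1}$. We claim that, for $d=n^2$,
$$\mathbb X\not\to\mathbb B\iff (x,\emptyset)\in D_d\text{ for some }x.\tag{3}$$

A homomorphism $h\colon\mathbb X\to\mathbb B$ satisfies $h(x)\in S$ for all $(x,S)\in D_d$. This gives one direction.

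For the other, take a skeleton as in Definition 3.5 and a homomorphism $g$ from its realization to $\mathbb X$. Root the skeleton at an element. For an element $v$, let $S_v$ be the set of values of $v$ under homomorphisms from the subtree at $v$ to $\mathbb B$, with each label $w$ read as $\sigma_w$. Then $S_v=B$ at the leaves and $S_v=\emptyset$ at the root.

Suppose that $(g(v'),S_{v'})\in D_j$ for all children $v'$ of $v$. The set $S_v$ is an intersection of at most $n$ sets $S$, one for each tuple directly below $v$. For each of them, $(g(v),S)\in D_{j+1}$. For a $\tau$-tuple this follows from (R2). For a labelled pair it follows from (R1) and Lemma 9.1(3), applied to the route or its reverse. So $(g(v),S_v)\in D_{j+n}$ by (R1). The skeleton has height at most $n$, and (3) follows.

For the program, take an IDB $P_S^j$ of rank $j$ for each $S\subseteq B$ and $j\in[0,d]$. Include the rules $P^0_B(x_i)\mathrel{:\!-}R(x_1,\dots,x_r)$. Write (R1) and (R2) as descending rules with bodies of rank $j$ and heads of rank $j+1$. For linked pairs $(i,S)$ and $(i',S')$ add the symmetric rules
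$$P^j_{S'}(x_{i'})\mathrel{:\!-}P^j_S(x_i)\wedge R(x_1,\dots,x_r).$$
Finally, derive the goal predicate, of rank $d+1$, from $P^d_\emptyset(x)$. By (3), this program solves $\mathrm{CSP}(\mathbb B)$.

For the pp-construction, let $\rho$ be the largest arity in $\tau$ and put $m=d\rho+1$. The formula for $R$ has variables $z_{i,S}$. It contains the equalities for linked pairs, the clauses $z_{i,B}$ and $\neg z_{i,\emptyset}$, and the Horn clauses expressing (R1) and (R2). Each of the latter is split into at most $\rho$ ternary clauses by means of quantified variables.

If $\mathbb X\to\mathbb B$, then the Horn formula $\phi(\mathbb X)$ is satisfiable. Sending true to $0$ and false to $m$ gives $\phi(\mathbb X)\to\mathbb H_m$. Conversely, a homomorphism $\phi(\mathbb X)\to\mathbb H_m$ has values at most $j\rho$ on $D_j$ and the value $m$ on every $(x,\emptyset)$. So $\mathbb X\to\mathbb B$ by (3). ∎

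## 10 From Datalog Back to Locality

**Lemma 10.1.** Let $\Pi$ be a layered monadic program. Suppose that $\Pi$ is arc and solves $\mathrm{CSP}(\mathbb B)$, or that $\Pi$ solves $\mathrm{CSP}(\mathbb B^=)$. Then $\mathbb B$ is local and has tree duality.

*Proof.* Tree duality follows from Theorem 2.3. Let $\mathbb B'$ be $\mathbb B$ in the first case and $\mathbb B^=$ in the second. Call a structure *simple* if contracting its $\mathrm{Eq}$-tuples leaves a disjoint union of injective tuples and isolated elements.

*Claim. Let $\mathbb Y$ be simple, with a soft solution $u$ with respect to $\mathbb B'$. If $h(x)\in S\iff h(y)\in S'$ for all $h\colon\mathbb Y\to\mathbb B'$, then $u_x(S)=u_y(S')$.*

The map $u$ is constant along $\mathrm{Eq}$-tuples, so we may contract them. Since $u$ exists, the relations that occur in $\mathbb Y$ are nonempty in $\mathbb B'$. So every component maps to $\mathbb B'$. If $x$ and $y$ lie in a common tuple, the assumption says that $S$ and $S'$ are linked there. If $x=y$ is isolated, then $S=S'$. If $x$ and $y$ lie in different components, then both conditions are always true or both are always false. We then apply the previous cases to compare each of $S,S'$ with $B$ or with $\emptyset$. This proves the claim.

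Let $\mathbb X\not\to\mathbb B$. We choose a structure $\mathbb X'\not\to\mathbb B'$ and a map $g\colon X'\to X$.

- In the first case, $\mathbb X'$ is a tree and $g$ is a homomorphism.
- In the second case, let $m$ bound the number of atoms in a rule. Replace each tuple $(x_1,\dots,x_r)$ of $\mathbb X$ by a tuple of new elements $x_1',\dots,x_r'$, and join each $x_i'$ to $x_i$ by a new $\mathrm{Eq}$-path of length $m$. The map $g$ contracts these paths.

In both cases soft solutions and exactness pull back along $g$, so $g$ maps blocking sets to blocking sets. Moreover, the elements and tuples matched by a single application of a rule in $\mathbb X'$ form a simple structure.

Take a derivation tree of the goal predicate on $\mathbb X'$. The number of descending rules on each branch is bounded by the number of ranks, and only descending rules cause branching. So the set $W$ of all elements used in applications of descending rules has size bounded in terms of $\Pi$. By Lemma 7.1 it remains to show that $W$ is blocking.

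Suppose that a soft solution $u$ is exact on $W$. For an IDB $P$, let $P^*$ be the relation that $\Pi$ derives on the instance $\mathbb B'$. All rules hold in $\mathbb B'$ under this interpretation, and the goal predicate is false. Call a fact $P(x)$ *true* if $u_x(P^*)=1$. Call a nullary fact true if $\Pi$ derives it on $\mathbb B'$.

Descending rules in the derivation preserve truth because $u$ is exact on $W$. For a symmetric rule, the rule and its reverse show that premise and conclusion are equivalent under every homomorphism from the matched structure to $\mathbb B'$. So truth is preserved by the claim, where a nullary fact is treated as a condition $x\in B$ or $x\in\emptyset$. Thus the goal predicate is true, a contradiction. ∎

## 11 Proof of the Main Results

*Proof of Theorem 4.2.* The implication (a)⇒(b) holds because a CSP with finite duality is first-order definable. Lemma 5.1 gives the final statement of the theorem. It also gives (b)⇒(c), since parity is in L and not in $\mathrm{AC}^0$ [FSS]. The implications (c)⇒(d), (d)⇒(e), and (e)⇒(a) are Lemmas 6.4, 7.4, and 7.5. ∎

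*Proof of Theorem 4.1.* $(1)\Rightarrow(2)$. By Theorem 2.1 we may assume that $\mathbb B$ itself has finite duality, witnessed by $\mathcal F$. Theorem 2.3 gives the totally symmetric operations.

For the elevator chain we use the one-tolerant power of [LLT]. Let $n$ exceed the number of tuples of each member of $\mathcal F$. Consider the structure on $B^n$ in which a tuple belongs to $R$ if at least $n-1$ of its projections belong to $R^{\mathbb B}$. If a member of $\mathcal F$ mapped to this structure, then one of the $n$ projections would map it to $\mathbb B$. So the structure is $\mathcal F$-free and has a homomorphism $e$ to $\mathbb B$.

Let $\mu$ be any Maltsev operation on the set $B$. Substituting $\mu$ into the $i$-th argument of $e$ gives a polymorphism $e_i$ of $\mathbb B$. These operations form an elevator chain.

$(2)\Rightarrow(3)$. Totally symmetric operations are fully symmetric. Given an elevator chain, put $s_0(x)=s_{n+1}(x)=e(x,\dots,x)$ and
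$$s_i(x,y,z)=e(y,\dots,y,z,x,\dots,x),\qquad r_i(x,y,a,b,c)=e_i(y,\dots,y,a,b,c,x,\dots,x),$$
each with $i-1$ copies of $y$. This is an escalator chain.

$(3)\Rightarrow(4)$. By Theorem 2.2, $\mathbb B$ pp-constructs no $\mathbb S_G$. It remains to show that $\mathrm{Sw}(\mathbb T_3)$ has no escalator chain. Suppose it has one. Its polymorphisms commute with $\alpha$ and $\beta$ and preserve $\{0\}$, $\{1\}$, and $\{0,1\}$. So there is an $i$ with $s_i(0,1,0)=0$ and $s_i(0,1,1)=1$.

The element $c=s_i(0,1,1^+)$ then has $\alpha(c)=0$ and $\beta(c)=1$. Hence it lies in a copy of $\mathbb T_3$. But
$$c=r_i(0,1,0^+,0^+,1^+)=r_i(0,1,1^+,2^+,2^+),$$
and there is an edge from the first list of arguments to the second in every coordinate. So $c$ has a loop, a contradiction.

$(4)\Rightarrow(5)$. The set $\{k^+\mid k\in K\}$ is pp-definable in $\mathrm{Sw}(\mathbb K)$, so $\mathrm{Sw}(\mathbb K)$ pp-constructs $\mathbb K$. Hence (4) implies condition (c) of Theorem 4.2, and thus (a) and (e). Theorem 2.2 gives fully symmetric polymorphisms of all arities, and Lemma 8.1 gives tree duality.

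The implication $(5)\Rightarrow(6)$ is Lemma 9.2. Lemma 9.3 gives $(6)\Rightarrow(7)$ and $(6)\Rightarrow(8)$. We have $(7)\Rightarrow(1)$ because $\mathbb H_m$ has finite duality. Lemma 10.1 gives $(8)\Rightarrow(5)$ and $(9)\Rightarrow(5)$. So (1)–(8) are equivalent and follow from (9).

Finally, if $\mathbb B$ satisfies (2), then so does $\mathbb B^=$, and item (8) for $\mathbb B^=$ implies (9). ∎

**Corollary 11.1.** Given $\mathbb B$, it is decidable whether the conditions of Theorem 4.1 hold, and whether those of Theorem 4.2 hold.

*Proof.* By Lemma 7.2 we can list the soft ternary polymorphisms. The existence of a soft chain is then a reachability question in a finite graph. For Theorem 4.1 use item (5) and Theorem 2.3. ∎

**Corollary 11.2.** A structure is pp-constructable from some transitive tournament if and only if it has caterpillar duality and does not pp-construct $\mathrm{Sw}(\mathbb T_3)$.

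*Proof.* By [MS26, Theorem 4.1] and [CDK], the first condition is equivalent to having caterpillar duality and an elevator chain. Caterpillar duality implies tree duality, so the equivalence of (2) and (4) applies. ∎

## 12 Examples

Let $\text{st-Con}=(\{0,1\};\{0\},\{1\},\le)$. A structure lies *strictly above* st-Con if it is pp-constructable from st-Con and does not pp-construct it. Meyer and Starke conjectured that this holds exactly when its CSP is solved by an $n$-almost symmetric linear monadic program whose rule bodies are paths of bounded length [MS26, Conjecture 14.1]. The conjecture fails, even if arbitrary rule bodies are allowed.

**Example 12.1.** Let
$$\mathbb B=\big(\{0,1,2\};\ \{0\},\ \{2\},\ \{0,2\},\ E\big),\qquad E=\{(a,b)\mid |a-b|\le1\}.$$
The lattice operations $\min$ and $\max$ are polymorphisms. Hence st-Con pp-constructs $\mathbb B^=$ [CDK, BS]. Define three further operations.

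- $p_1(x,y,z)=1$ if $z=1\ne y$, and $p_1(x,y,z)=x$ otherwise.
- $p_2$ is the minority operation on $\{0,2\}$ and has the value $1$ if some argument is $1$.
- $p_3(x,y,z)=p_1(z,y,x)$.

They are polymorphisms, since $1$ is $E$-related to everything and $E$ is the equality on $\{0,2\}$. They form a Hagemann–Mitschke chain, which st-Con does not have. So $\mathbb B^=$ lies strictly above st-Con.

Suppose that $\mathbb B$ has an escalator chain. Then $s_i(0,2,0)=0$ and $s_i(0,2,2)=2$ for some $i$. Hence $r_i(0,2,0,1,1)=0$ and $r_i(0,2,1,1,2)=2$, so $r_i$ does not preserve $E$. This is a contradiction.

By Theorem 4.1, no layered monadic program solves $\mathrm{CSP}(\mathbb B^=)$. In particular, no $n$-almost symmetric linear monadic program does.

**Example 12.2.** The two main theorems describe different classes. Let $\mathbb B$ be the complete graph on $\{0,1\}$. Each edge $xy$ of an instance gives $(x,\{0\})\sim(y,\{1\})$ and $(x,\{1\})\sim(y,\{0\})$. So any single vertex of an odd closed walk is a witness, and $\mathbb B$ is local. But $\mathbb B$ has no binary symmetric polymorphism.

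**Example 12.3.** The switches over groups cannot be left out of Theorem 4.2. View $\mathbb S_{\mathbb Z_2}$ as the action of $\mathbb Z_2$ on itself. Define a ternary operation on $\mathrm{Sw}(\mathbb S_{\mathbb Z_2})$ by adding the $\alpha$-values and the $\beta$-values modulo two. The two sums differ exactly when an odd number of arguments have the form $k^\pm$. In that case the sums determine the sign of the result, and we add the corresponding elements $k$.

This is a Maltsev polymorphism, so it yields an escalator chain of length one. Hence $\mathrm{Sw}(\mathbb S_{\mathbb Z_2})$ does not pp-construct $\mathrm{Sw}(\mathbb T_3)$. By Theorem 4.2, its CSP nevertheless has no gadget reduction to a class in $\mathrm{AC}^0$.

## 13 Conclusions

We have described the closure of finite duality under pp-constructions, for finite and for infinite structures with finite duality. In both cases the forbidden structures come from the lower covers of $\mathbb T_2$ found in [MS24], either directly or through the switch construction. Three questions remain.

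1. What is the exact complexity of the two problems in Corollary 11.1?
2. Does every finite structure with a finite signature and an escalator chain have an elevator chain? Theorem 4.1 shows this in the presence of fully symmetric polymorphisms of all arities.
3. Which Datalog fragment corresponds to the structures strictly above st-Con? By Example 12.1, it cannot be both layered and monadic.
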